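\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[total={17cm,22cm},top=2.5cm,left=2.3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\espan}{\operatorname{span}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sur}{\operatorname{sur}}

\begin{document}

\title[Removing critical points]{Removing critical points by $C^1$-small perturbations in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an infinite-dimensional Banach space with separable dual. We prove that all the critical points of a $C^1$ mapping $f:E\to\R^d$ can be removed by a perturbation which vanishes outside any prescribed neighbourhood of the critical set and which is, together with its derivative, smaller than any prescribed positive continuous function. The control of the derivative is new even for real functions on $\ell_2$. The result extends to weakly compactly generated Asplund spaces, hence to all infinite-dimensional reflexive spaces, and it fails in every weakly compactly generated space which is not Asplund.
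\end{abstract}

\maketitle

\section{Introduction and main results}

For a $C^1$ mapping $f$ between Banach spaces, let $C_f$ be the set of its critical points, that is, of the points $x$ where $Df(x)$ is not surjective. This paper is devoted to the following theorem.

\begin{thm}\label{main}
Let $E$ be an infinite-dimensional Banach space with separable dual or, more generally, an infinite-dimensional weakly compactly generated (WCG) Asplund space. Let $f:E\to\R^d$ be of class $C^1$, let $U$ be an open set containing $C_f$, and let $\varepsilon:E\to(0,\infty)$ be continuous. Then there is a $C^1$ mapping $\varphi:E\to\R^d$ such that
\begin{enumerate}
\item $\|f(x)-\varphi(x)\|\le\varepsilon(x)$ for every $x\in E$;
\item $\varphi=f$ on $E\setminus U$;
\item $C_\varphi=\emptyset$;
\item $\|Df(x)-D\varphi(x)\|\le\varepsilon(x)$ for every $x\in E$.
\end{enumerate}
Conversely, if $E$ is WCG and not Asplund, then for every $d$ there are $f$ and $U$ as above for which no $C^1$ mapping satisfies both $(2)$ and $(3)$.
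\end{thm}

In particular, a separable infinite-dimensional space has this property if and only if its dual is separable. The theorem also applies to all infinite-dimensional reflexive spaces and to $c_0(\Gamma)$ for every infinite set $\Gamma$. One cannot add second derivatives to (4), and one cannot replace $\R^d$ by an infinite-dimensional space; see Remark \ref{sharp}.

We deduce Theorem \ref{main} from two density results. We say that a Banach space has \emph{property (L)} if each of its open subsets has the form $\{b>0\}$ for some Lipschitz $C^1$ function $b\ge0$.

\begin{thm}\label{separable}
Let $X$ be an infinite-dimensional Banach space with separable dual, and let $\Omega\subset X$ be open. For every $C^1$ mapping $f:\Omega\to\R^d$ and every continuous $\varepsilon:\Omega\to(0,\infty)$ there is a $C^1$ mapping $\varphi:\Omega\to\R^d$ without critical points such that
$$\|f(x)-\varphi(x)\|+\|Df(x)-D\varphi(x)\|\le\varepsilon(x)\qquad\text{for every }x\in\Omega.$$
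\end{thm}

\begin{thm}\label{product}
The same conclusion holds for open subsets $\Omega$ of $X\times Z$, where $X$ is as in Theorem \ref{separable} and $Z$ is any Banach space with property (L).
\end{thm}

Thus on these spaces the submersions into $\R^d$ form a dense open set for the $C^1$-fine topology.

\medskip

The Morse--Sard theorem has no direct analogue in infinite dimensions, as Kupka's example on $\ell_2$ shows \cite{Kupka}. Approximate versions begin with Eells and McAlpin \cite{EM}. Azagra and Cepedello Boiso \cite{AC} proved that continuous mappings $\ell_2\to\R^d$ are uniform limits of smooth mappings with no critical points at all. For $d=1$, H\'ajek and Johanis \cite{HJ} treated separable spaces which contain $c_0$ and have a smooth bump, and Azagra and Jim\'enez-Sevilla \cite{AJ} treated all spaces with separable dual. Azagra, Dobrowolski and Garc\'ia-Bravo \cite{ADG} obtained vector-valued results, also for infinite-dimensional targets, when the domain is separable and either is reflexive or has a suitable unconditional basis. Non-separable versions, covering $c_0(\Gamma)$ and $\ell_p(\Gamma)$, are due to Azagra, Garc\'ia-Bravo and Jim\'enez-Sevilla \cite{AGJ}, and real-analytic versions to Wang \cite{Wang}. These are theorems on approximation of continuous mappings.

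For derivatives, Moulis \cite{Moulis} showed that a $C^1$ mapping between separable Hilbert spaces has $C^1$-fine approximations whose critical \emph{values} form a set with empty interior. The closest result to ours is that of Garc\'ia-Bravo \cite{GB}. He proved (1)--(3) for $c_0$ and $\ell_p$, $1<p<\infty$, and for certain other spaces with an unconditional basis. He obtained (4) when, in addition to having such a basis, the space has a $C^1$ norm depending locally on finitely many coordinates, as $c_0$ does. To our knowledge, (4) was not known in any reflexive space, even for $d=1$. Theorem \ref{main} needs no basis and no approximation property.

\medskip

In \cite{AC,AJ,ADG}, and in \cite{GB} for $\ell_p$, the critical set is first made small and then removed by composing with a deleting diffeomorphism. The derivative of that diffeomorphism is not controlled, so (4) is lost. We use a deleting diffeomorphism only once, to build a model function, and we prove Theorem \ref{separable} as follows.
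\begin{itemize}
\item {\bf Step 1}: We construct a single convex function $N$ on $X$ such that every $C^1$ mapping is $C^1$-finely approximated by mappings locally of the form $G(\ell_1,\dots,\ell_n,N)$, with $\ell_i\in X^*$.
\item {\bf Step 2}: We replace $N$ by a $C^1$-close function whose derivative, at each point, either belongs to a fixed space of countable dimension or avoids a prescribed finite-dimensional space.
\item {\bf Step 3}: We add small, linearly independent operators. Step 2 ensures that nothing can cancel them.
\end{itemize}

Several ingredients have earlier sources. In Hilbert space, Step 1 with $N=\|\cdot\|^2$ goes back to the construction in \cite{Moulis}; see also \cite{Wang}. The passage from Lipschitz approximation to $C^1$-fine approximation follows \cite{Moulis,HJ2}. Slices of a locally uniformly rotund (LUR) norm are used in \cite{AJ}, smooth maxima in \cite{Az2}, and independent linear perturbations in \cite{AC,GB}. Our $N$ acts as a control function, in the sense of Vesel\'y and Zaj\'i\v{c}ek \cite{VZ}, for countably many smoothed distance functions at once.

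\medskip

We end this section with some notation. All spaces are real. A \emph{gauge} on an open set is a positive continuous function on it, and we write $|u|_1(x)=\|u(x)\|+\|Du(x)\|$. The statements above do not change under equivalent renormings. For an operator $T$ into $\R^d$ we put $\sur(T)=\min\{\|\xi\circ T\|:\xi\in(\R^d)^*,\ \|\xi\|=1\}$. This is a $1$-Lipschitz function of $T$, and it is positive exactly when $T$ is onto. If $\mu$ is a $C^1$ function, then
$$\mu^a(x)=\mu(a)+D\mu(a)(x-a)$$
denotes its tangent at $a$.

Fix a $C^\infty$ function $\theta:\R\to[0,1]$ with $\theta=1$ on $(-\infty,1]$, $\theta=0$ on $[2,\infty)$ and $\theta'<0$ on $(1,2)$. Fix also an even convex $C^\infty$ function $\sigma$ with $\sigma(t)=|t|$ for $|t|\ge1$. For $\tau>0$ let
$$s\vee_\tau t=\tfrac12\Big(s+t+\tau\sigma\Big(\frac{s-t}{\tau}\Big)\Big),\qquad s\wedge_\tau t=-\big((-s)\vee_\tau(-t)\big).$$
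Then $\max\{s,t\}\le s\vee_\tau t\le\max\{s,t\}+\tau$. The two partial derivatives of $s\vee_\tau t$ are nonnegative and add up to $1$. If $s\le t-\tau$, then $s\vee_\tau t=t$ and the partial derivative with respect to $s$ vanishes. The symmetric statements hold for $\wedge_\tau$.

\section{Convex functions and deleting diffeomorphisms}

The next proposition is the source of all the removal of critical points in this paper.

\begin{proposition}\label{convex}
Let $X$ be a separable infinite-dimensional Banach space with a $C^1$ norm. Let $\Delta:X\to[0,\infty)$ be convex and $C^1$, and let $\delta,e>0$. Assume that $S=\{\Delta<\delta\}$ is bounded and that $\|D\Delta\|\le e$ on $S$. Then for every finite-dimensional subspace $V\subset X^*$ and every $\tau>0$ there is $\Delta^*\in C^1(X)$ such that $|\Delta^*-\Delta|\le\tau$ on $X$ and
$$\|D\Delta^*(x)\|\le2e,\qquad D\Delta^*(x)\notin V\qquad\text{for every }x\in S.$$
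\end{proposition}

We use the following theorem of Azagra \cite{Az}, which is also a special case of \cite[Theorem 1.4]{ADG}: \emph{if $Y$ is an infinite-dimensional Banach space with a $C^1$ norm, there is a $C^1$ diffeomorphism $H:Y\to Y\setminus\{0\}$ with $H(y)=y$ for $\|y\|\ge1/2$.} It yields a model function. Related Lipschitz functions were constructed by a different method in \cite{AJ2}.

\begin{lem}\label{model}
Let $Y$ be a separable infinite-dimensional Banach space with a $C^1$ norm. There is a bounded Lipschitz $C^1$ function $\chi:Y\to\R$ without critical points such that $D\chi(y)(y)>0$ whenever $\|y\|\ge1$.
\end{lem}

\begin{proof}
The function $M(w)=\|DH(H^{-1}(w))\|$ is continuous on $Y\setminus\{0\}$ and equals $1$ for $\|w\|>1/2$. For $z\ne0$ and $r>0$ define on $Y\setminus\{0\}$
$$p_z(w)=\theta\Big(\frac1r\Big\|\frac{w}{\|w\|}-\frac{z}{\|z\|}\Big\|\Big)\Big(1-\theta\Big(\frac{3\|w\|}{2\|z\|}\Big)\Big).$$
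This function is $C^1$, and both it and its derivative are bounded. We have $Dp_z(w)(w)\ge0$ everywhere, with strict inequality at $w=z$. The points of its support with $\|w\|\le1$ lie within distance $2r$ of the compact set $\{tz/\|z\|:\frac23\|z\|\le t\le1\}$, which does not contain $0$. So we can choose $r=r(z)$ such that $M$ is bounded on the support of $p_z$. Then $p_z\circ H$ has bounded derivative on $Y$.

By separability, there are points $z_k$ such that the open sets $\{w:Dp_{z_k}(w)(w)>0\}$ cover $Y\setminus\{0\}$. Put $\chi=\sum_kc_k\,p_{z_k}\circ H$, with $c_k>0$ and $c_k|p_{z_k}\circ H|_1\le2^{-k}$. For $y\in Y$, $w=H(y)$ and $v=DH(y)^{-1}(w)$ we get
$$D\chi(y)(v)=\sum_kc_kDp_{z_k}(w)(w)>0.$$
If $\|y\|\ge1$, then $v=y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{convex}]
Let $Y=\bigcap_{\ell\in V}\ker\ell$, write $X=F\oplus Y$ with $\dim F<\infty$, and let $P$ be the projection onto $F$ along $Y$. Put $\eta=\tau/6$ and
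$$m(x)=\inf_{y\in Y}\Delta(x+y).$$
The function $m$ is finite and convex and $m=m\circ P$, so it is continuous. Each $t_0\in F$ admits $y_0\in Y$ such that $\Delta(t+y_0)<m(t)+\eta/2$ for all $t\in F$ near $t_0$. A smooth partition of unity on $F$ and the convexity of $\Delta$ give a $C^\infty$ mapping $\kappa:F\to Y$ with $\Delta(t+\kappa(t))<m(t)+\eta/2$ on $F$. Let $\zeta(x)=x-Px-\kappa(Px)\in Y$. Then $D\zeta$ is bounded on $S$, $D\zeta(x)$ is the identity on $Y$, and
\begin{equation}\label{centre}
\Delta(x-\zeta(x))<m(x)+\eta/2.
\end{equation}

The function $\min\{\Delta,\delta\}$ is $e$-Lipschitz on $X$, and hence so is $\min\{m,\delta\}$. Mollifying the latter along $F$, we obtain an $e$-Lipschitz $C^\infty$ function $\tilde m=\tilde m\circ P$ with $|\tilde m-\min\{m,\delta\}|\le\eta$. With $\chi$ from Lemma \ref{model} and $r=\eta/(2e)$, define
$$\Delta^*=\Delta\vee_\eta(\tilde m+3\eta)+c\,\chi(\zeta/r).$$
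The first summand lies between $\Delta$ and $\Delta+5\eta$, and its derivative has norm at most $e$ on $S$. Hence, for small $c>0$, we have $|\Delta^*-\Delta|\le\tau$ on $X$ and $\|D\Delta^*\|\le2e$ on $S$.

Fix $x\in S$. It remains to show that $D\Delta^*(x)$ does not vanish on $Y$. There is $\lambda\in[0,1]$ such that
$$D\Delta^*(x)(y)=\lambda\,D\Delta(x)(y)+\frac cr\,D\chi(\zeta(x)/r)(y)\qquad\text{for all }y\in Y.$$
If $\lambda=0$ we are done, because $\chi$ has no critical points. If $\lambda>0$, then by $m(x)<\delta$ and \eqref{centre},
$$\Delta(x)>\tilde m(x)+2\eta\ge m(x)+\eta>\Delta(x-\zeta(x))+\eta/2.$$
By convexity, $D\Delta(x)(\zeta(x))>0$. Also $x$ and $x-\zeta(x)$ belong to $S$, where $\Delta$ is $e$-Lipschitz, so $\|\zeta(x)\|\ge r$. Thus $D\chi(\zeta(x)/r)(\zeta(x))>0$, and $D\Delta^*(x)(\zeta(x))>0$.
\end{proof}

\section{$C^1$-fine approximation with a single nonlinear function}

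In this section we carry out Steps 1 and 2. Both rely on a way of gluing functions which does not increase the size of their derivatives.

Let $u_j,v_j$, $j\in\N$, be $C^1$ functions on an open set $\Omega$, and let $0<\tau_{j+1}\le\tau_j/2$. Assume that
\begin{equation}\label{stop}
\text{the sets }\ \Omega_j=\{u_j<v_j-\tau_j\}\ \text{ cover }\Omega.
\end{equation}
On $\Omega_n$ we have $u_n\wedge_{\tau_n}(v_n\vee_{\tau_n}s)=u_n$ for every $s$. Therefore the expression
$$g=u_1\wedge_{\tau_1}\Big(v_1\vee_{\tau_1}\big(u_2\wedge_{\tau_2}(v_2\vee_{\tau_2}\cdots)\big)\Big)$$
terminates locally and defines a function on $\Omega$, which we call the \emph{min-max} of $(u_j,v_j)$. Explicitly, given $x$, let $n=n(x)$ be the least index with $x\in\Omega_n$. Near $x$ we have $g=g_1$, where
$$g_n=u_n,\qquad g_j=u_j\wedge_{\tau_j}(v_j\vee_{\tau_j}g_{j+1})\quad(j<n).$$
So $g$ is locally a $C^\infty$ function of finitely many of the $u_j,v_j$. The chain rule expresses $Dg(x)$ as a convex combination of the $Du_j(x)$, $j\le n$, and the $Dv_j(x)$, $j<n$. We call $u_j$ or $v_j$ \emph{active} at $x$ if its coefficient is positive.

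\begin{lem}\label{minmax}
With all functions evaluated at $x$, the following hold.
\begin{enumerate}
\item[(a)] For $j\le n$ we have $g_j\le u_j$. If $u_i\ge q$ for all $i$, then $g_j\ge q-2\tau_j$.
\item[(b)] If $v_i\le p$ for all $i$, then $g_j\le p+2\tau_j$ for $j\le n$, and $v_j\vee_{\tau_j}g_{j+1}\le p+2\tau_j$ for $j<n$.
\item[(c)] Let $j<n$. If $u_j$ is active, then $u_j<(v_j\vee_{\tau_j}g_{j+1})+\tau_j$. If $v_j$ is active, then $v_j>g_{j+1}-\tau_j$. If $g_{j+1}\le v_j-\tau_j$, then no function of index greater than $j$ is active.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (a) and (b) follow by downward induction on $j$, starting from $g_n=u_n<v_n$ and using $2\tau_{j+1}+\tau_j\le2\tau_j$. Part (c) restates when the partial derivatives of $\vee_\tau$ and $\wedge_\tau$ vanish.
\end{proof}

\subsection{Approximation by prescribed functions}

From now on $X$ is an infinite-dimensional Banach space with separable dual, and $Q$ is a fixed countable dense subset of $X$.

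\begin{definition}
A family $\mathcal F\subset C^1(X)$ is \emph{rich} if for all $a\in X$, $\ell\in X^*$ and $\eta>0$ there are $\rho,\lambda\in\mathcal F$ such that, for every $x\in X$,
$$\big|\rho(x)-\|x-a\|\big|\le\eta,\qquad\|D\rho(x)\|\le2,\qquad\|D\lambda(x)-\ell\|\le\eta.$$
For an open set $\Omega\subset X\times Z$, we denote by $\mathcal A_{\mathcal F}(\Omega)$ the class of functions which are locally of the form $G(\phi_1(x),\dots,\phi_n(x),z)$, with $\phi_i\in\mathcal F$ and $G$ of class $C^1$ on an open subset of $\R^n\times Z$.
\end{definition}

\begin{proposition}\label{rich}
Let $\mathcal F$ be rich, let $Z$ have property (L) (we allow $Z=\{0\}$), and let $\varepsilon$ be a gauge on an open set $\Omega\subset X\times Z$. For every $f\in C^1(\Omega)$ there is $g\in\mathcal A_{\mathcal F}(\Omega)$ with $|g-f|_1\le\varepsilon$. Moreover, there is a locally finite partition of unity $(h_j)_{j\in\N}\subset\mathcal A_{\mathcal F}(\Omega)$ such that each $Dh_j$ is bounded and $\varepsilon$ has a positive lower bound on the support of each $h_j$.
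\end{proposition}

\begin{proof}
Give $X\times Z$ the maximum norm. Let $a\in Q$, let $r,e>0$ be rational, and let $\ell$ belong to a fixed countable dense subset of $X^*$. Let $O=O(a,r,e,\ell)$ be the union of all open sets $O'\subset Z$ such that $B(a,4r)\times O'\subset\Omega$ and, on this product,
\begin{equation}\label{rectangle}
\|D_xf(x,z)-\ell\|\le e,\qquad\|D_zf(x,z)-D_zf(a,z)\|\le e,\qquad\varepsilon(x,z)\ge9e.
\end{equation}
By continuity, the countably many sets $B(a,r)\times O$ cover $\Omega$. Write $O=\{b>0\}$ as in property (L), and take $\rho\in\mathcal F$ with $\big|\rho-\|\cdot-a\|\big|\le r/2$ and $\|D\rho\|\le2$. For $k\in\N$ the function
$$\theta\big(2\rho(x)/(3r)\big)\,\big(1-\theta(kb(z))\big)$$
is Lipschitz, equals $1$ on $B(a,r)\times\{b>2/k\}$, and has support in $B(a,4r)\times O$. Enumerate all these functions as $(\beta_j)$. Let $R_j$ be the corresponding set $B(a,4r)\times O$, and let $e_j$ be the corresponding number $e$. Then $h_j=\beta_j\prod_{i<j}(1-\beta_i)$ is a partition of unity as required. Say $\|Dh_j\|\le M_j$.

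Fix $j$, with data $(a,r,e,\ell)$. Take $\lambda\in\mathcal F$ with $\|D\lambda-\ell\|\le e$, and define on $R_j$
$$\psi(x,z)=f(x,z)-f(a,z)-\lambda(x).$$
By \eqref{rectangle}, $\|D_x\psi\|\le2e$ and $\|D_z\psi\|\le e$. Let $\eta>0$ and let $(x_i)$ be dense in $B(a,4r)$. Take $\rho_i\in\mathcal F$ with $\big|\rho_i-\|\cdot-x_i\|\big|\le\eta$ and $\|D\rho_i\|\le2$, and put
$$u_i=\psi(x_i,z)+2e(\rho_i(x)-2\eta),\qquad v_i=\psi(x_i,z)-2e(\rho_i(x)-2\eta),\qquad\tau_i=2^{-i}e\eta.$$
If $\|x-x_i\|<\eta/2$ then $u_i-v_i<-2e\eta$, so \eqref{stop} holds on $R_j$. Also $u_i\ge\psi-6e\eta$, $v_i\le\psi+6e\eta$, and the derivatives of $u_i,v_i$ have norm at most $5e$. By Lemma \ref{minmax}, the min-max $\tilde\psi\in\mathcal A_{\mathcal F}(R_j)$ satisfies $|\tilde\psi-\psi|\le7e\eta$ and $\|D\tilde\psi\|\le5e$. For $\eta$ small enough, the function $f_j=f(a,z)+\lambda(x)+\tilde\psi$ therefore satisfies
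$$|f_j-f|\le\frac{2^{-j}e_j}{1+M_j},\qquad\|Df_j-Df\|\le8e_j\qquad\text{on }R_j.$$
Let $g=\sum_jh_jf_j$. Since $g-f=\sum_jh_j(f_j-f)$ and $9e_j\le\varepsilon$ on $R_j$, we conclude that
\[|g-f|_1\le\sum_jh_j\frac{8\varepsilon}9+\sum_j2^{-j}\frac\varepsilon9=\varepsilon.\qedhere\]
\end{proof}

\subsection{The function $N$}

We give $X$ an equivalent norm which is $C^1$ and LUR \cite[Chapter II]{DGZ}. If $\mu$ is $C^1$ and $\mu-c\|\cdot\|^2$ is convex for some $c>0$, then the tangent inequality at the point $(x+a)/2$ gives
$$\mu(x)-\mu^a(x)\ge\mu(x)+\mu(a)-2\mu\Big(\frac{x+a}2\Big)\ge\frac c2\big(2\|x\|^2+2\|a\|^2-\|x+a\|^2\big).$$
Since the norm is LUR, it follows that
\begin{equation}\label{lur}
\text{the sets }\{\mu-\mu^a\le\delta\},\ \delta>0,\text{ form a basis of neighbourhoods of }a.
\end{equation}

Let $(\nu_k)$ enumerate the functions $(\|x-a\|^2+n^{-2})^{1/2}$ with $a\in Q$ and $n\in\N$. They are convex, $C^1$ and $1$-Lipschitz, and every function $\|\cdot-a\|$, $a\in X$, is a uniform limit of some of them. Define
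$$N(x)=\|x\|^2+\sum_{k=1}^\infty w_k\nu_k(x),\qquad w_k=\frac{2^{-k}}{1+\nu_k(0)}.$$
Then $N$ is convex and $C^1$, and $\|DN(x)\|\le2\|x\|+1$. We call the open convex sets
$$S(a,\delta)=\{N-N^a<\delta\}$$
\emph{slices}. Note that $a\in S(a,\delta)$.

\begin{lem}\label{slices}
If $O$ is a neighbourhood of $x$, then for every sufficiently small $\delta>0$ there is $a\in Q$ such that $x\in S(a,\delta)$ and $S(a,4\delta)\subset O\cap B(x,1)$.
\end{lem}

\begin{proof}
By \eqref{lur}, $S(x,5\delta)\subset O\cap B(x,1)$ for small $\delta$. Choose $a\in Q$ so close to $x$ that $|N^a-N^x|<\delta$ on the closed ball $\overline B(x,1)$. Then $x\in S(a,\delta)$ and $S(a,4\delta)\cap\overline B(x,1)\subset S(x,5\delta)$. So the convex set $S(a,4\delta)$ contains $x$ and misses the boundary of the ball. It is therefore contained in the ball, and hence in $S(x,5\delta)$.
\end{proof}

Let $\mathcal N(\Omega)$ be the class of functions on $\Omega\subset X$ which are locally of the form $G(\ell_1,\dots,\ell_n,N)$, with $\ell_i\in X^*$ and $G$ of class $C^1$. The next lemma is the key to Step 1. Its point is that the Lipschitz bound does not depend on the small weights $w_k$.

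\begin{lem}\label{control}
The family $\mathcal N(X)$ is rich.
\end{lem}

\begin{proof}
It contains $X^*$. So it is enough, given $\nu=\nu_k$ and $\eta>0$, to find $\rho\in\mathcal N(X)$ with $|\rho-\nu|\le\eta$ and $\|D\rho\|\le2$.

The function $\mu=N/w_k-\nu$ satisfies \eqref{lur}. For each $b\in X$ choose $\delta_b\in(0,\eta/2]$ such that
\begin{equation}\label{small}
\mu(x)-\mu^b(x)\le2\delta_b\quad\Longrightarrow\quad\|D\mu(x)-D\mu(b)\|\le1.
\end{equation}
Choose points $b_j$ such that the slices $S(b_j,w_k\delta_j/2)$ cover $X$, where $\delta_j=\delta_{b_j}$. Take $0<\tau_j\le\delta_j/4$ with $\tau_{j+1}\le\tau_j/2$, and put
$$v_j=\nu^{b_j},\qquad u_j=\frac N{w_k}-\mu^{b_j}-\delta_j=\nu+(\mu-\mu^{b_j})-\delta_j.$$
These are affine functions of $(x,N(x))$. Since $u_j-v_j=(N-N^{b_j})/w_k-\delta_j$, condition \eqref{stop} holds. Let $\rho\in\mathcal N(X)$ be the min-max. By convexity $v_j\le\nu$ and $u_j\ge\nu-\eta/2$, so Lemma \ref{minmax} gives $|\rho-\nu|\le\eta$.

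We have $\|Dv_j\|\le1$. If $u_j$ is active at $x$, then $u_j(x)<\nu(x)+3\tau_j$. For $j<n(x)$ this follows from Lemma \ref{minmax} (b) and (c), and for $j=n(x)$ from $u_j(x)<v_j(x)$. Hence $\mu(x)-\mu^{b_j}(x)\le2\delta_j$, and \eqref{small} gives
$$\|Du_j(x)\|\le\|D\nu(x)\|+\|D\mu(x)-D\mu(b_j)\|\le2.$$
Therefore $\|D\rho(x)\|\le2$.
\end{proof}

\subsection{Perturbing $N$}

Let $\mathcal L_0=\espan\{DN(a):a\in Q\}$. This is the algebraic span, so it has countable dimension.

\begin{proposition}\label{perturb}
Let $\gamma$ be a gauge on an open set $\Omega\subset X$, let $(O_n)$ be an open cover of $\Omega$, and let $V_n\subset X^*$ be finite-dimensional subspaces. Then there is $\tilde N\in C^1(\Omega)$ with $|\tilde N-N|_1\le\gamma$ such that every $x\in\Omega$ satisfies one of the following:
\begin{enumerate}
\item[(i)] $D\tilde N(x)\in\mathcal L_0$;
\item[(ii)] $x\in O_n$ and $D\tilde N(x)\notin V_n$ for some $n$.
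\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{slices} and separability, there are $b_k\in Q$, $0<\delta_k\le e_k$ and $n_k\in\N$ with the following properties. The slices $S(b_k,\delta_k)$ cover $\Omega$. Each $S_k=S(b_k,4\delta_k)$ is a bounded subset of $O_{n_k}\cap\Omega$. On $S_k$, the function $\Delta_k=N-N^{b_k}$ satisfies $\|D\Delta_k\|\le e_k$, and $\gamma\ge4e_k$.

Take $0<\tau_k\le\delta_k/12$ with $\tau_{k+1}\le\tau_k/2$. Proposition \ref{convex} gives $\Delta_k^*\in C^1(X)$ with $|\Delta_k^*-\Delta_k|\le\tau_k$ on $X$ and, for $x\in S_k$,
\begin{equation}\label{avoid}
\|D\Delta_k^*(x)\|\le2e_k,\qquad D\Delta_k^*(x)\notin V_{n_k}+\espan\{DN(b_1),\dots,DN(b_k)\}.
\end{equation}
Put
$$u_k=N^{b_k}+\Delta_k^*+10\tau_k,\qquad v_k=N^{b_k}+2\delta_k.$$
Then
\begin{equation}\label{gap}
N+9\tau_k\le u_k\le N+11\tau_k,\qquad u_{k+1}\le u_k-3\tau_k.
\end{equation}
On $S(b_k,\delta_k)$ we have $u_k<v_k-\tau_k$, so \eqref{stop} holds on $\Omega$. Let $\tilde N$ be the min-max.

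Fix $x\in\Omega$, let $n=n(x)$, and evaluate all functions at $x$. Since $N\le u_n<v_n$, we have $x\in S_n$. For $k<n$, Lemma \ref{minmax} (a) and \eqref{gap} give
\begin{equation}\label{between}
N-\tau_k\le g_{k+1}\le u_k-3\tau_k.
\end{equation}

Suppose that $k<n$ and $x\notin S_k$. Then $v_k\le N-2\delta_k\le g_{k+1}-\tau_k$. By \eqref{between}, $g_k=g_{k+1}$ and neither $u_k$ nor $v_k$ is active. Consequently, if $k$ is the least index with $x\in S_k$, then $\tilde N=g_k$ and
$$|\tilde N-N|\le11\tau_k\le\gamma/4.$$
Moreover, all active functions have indices $k$ with $x\in S_k$. For these, $\|Du_k-DN\|\le3e_k$ and $\|Dv_k-DN\|\le e_k$. Hence $\|D\tilde N-DN\|\le3\gamma/4$.

If no $u_k$ is active at $x$, then (i) holds. Otherwise let $u_k$ be the first active one. We claim that no function of larger index is active. This is clear if $k=n$. If $k<n$, then $u_k<\max\{v_k,g_{k+1}\}+2\tau_k$ by Lemma \ref{minmax} (c). By \eqref{between} this forces $v_k>u_k-2\tau_k\ge g_{k+1}+\tau_k$, and the claim follows from Lemma \ref{minmax} (c) again. Thus, for some $c>0$,
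$$D\tilde N(x)\in c\,D\Delta_k^*(x)+\espan\{DN(b_1),\dots,DN(b_k)\}.$$
Since $x\in S_k\subset O_{n_k}$, \eqref{avoid} gives (ii).
\end{proof}

\section{Main result}

We can now carry out Step 3.

\begin{proof}[Proof of Theorem \ref{separable}]
Apply Proposition \ref{rich} to each coordinate of $f$, with $Z=\{0\}$ and the rich family $\mathcal N(X)$. We obtain $g:\Omega\to\R^d$ with coordinates in $\mathcal N(\Omega)$ and $|g-f|_1\le\varepsilon/3$.

By Lemma \ref{slices} we can cover $\Omega$ by slices $S(a_j,\delta_j)$, $a_j\in Q$, such that each $S(a_j,4\delta_j)$ is a bounded subset of $\Omega$ on which $\varepsilon$ has a positive lower bound and
$$g(x)=G_j(x,N(x)).$$
Here $G_j:X\times\R\to\R^d$ is $C^1$ and depends on $x$ only through a finite set $L_j\subset X^*$; a cut-off in finitely many variables makes it globally defined. Let $\mathcal L$ be the span of $\mathcal L_0$ and all the $L_j$. The algebraic dimension of $X^*$ is uncountable. So there are operators $T_j=(T_j^1,\dots,T_j^d):X\to\R^d$ such that the family of all the functionals $T_j^i$ is linearly independent modulo $\mathcal L$.

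On $X\times\R$ define
$$H_j(x,s)=\theta\Big(\frac{s-N^{a_j}(x)}{\delta_j}\Big)\prod_{i<j}\Big(1-\theta\Big(\frac{s-N^{a_i}(x)}{\delta_i}\Big)\Big),\qquad W_n=\{(x,s):s<N^{a_n}(x)+\delta_n\}.$$
On $W_n$ we have $H_j=0$ for $j>n$ and $\sum_{j\le n}H_j=1$. The open set $W=\bigcup_nW_n$ contains the graph of $N|_\Omega$, and
$$\Phi(x,s)=\sum_jH_j(x,s)\big(G_j(x,s)+T_jx\big)$$
is $C^1$ on $W$. The function $h_j=H_j(\cdot,N(\cdot))$ vanishes outside $S(a_j,2\delta_j)$ and has bounded derivative. After multiplying each $T_j$ by a small positive constant, we may assume that $|h_jT_j|_1\le2^{-j}\varepsilon/3$ on $\Omega$. Since $\Phi(\cdot,N)=g+\sum_jh_jT_j$ on $\Omega$, we get
$$|\Phi(\cdot,N)-f|_1\le2\varepsilon/3.$$

The mapping $(x,s,p)\mapsto\big(\Phi(x,s),\,D_x\Phi(x,s)+\partial_s\Phi(x,s)\,p\big)$ is continuous on $W\times X^*$. Hence there is a gauge $\gamma$ on $\Omega$ such that $(x,s)\in W$ whenever $|s-N(x)|\le\gamma(x)$, and such that for $u\in C^1(\Omega)$,
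$$|u-N|_1\le\gamma\quad\Longrightarrow\quad|\Phi(\cdot,u)-\Phi(\cdot,N)|_1\le\varepsilon/3.$$
Indeed, a small constant works near each point, and these constants can be glued by a continuous partition of unity. Let $\tilde N$ be given by Proposition \ref{perturb} for this $\gamma$ and
$$O_n=\{x\in\Omega:(x,N(x)+\gamma(x))\in W_n\},\qquad V_n=\espan\bigcup_{j\le n}\big(L_j\cup\{DN(a_j),T_j^1,\dots,T_j^d\}\big).$$
Define $\varphi(x)=\Phi(x,\tilde N(x))$. Then $|\varphi-f|_1\le\varepsilon$.

Suppose that $x\in\Omega$ and $\xi\in(\R^d)^*$ satisfy $\xi\circ D\varphi(x)=0$. Choose $n$ with $x\in O_n$; in case (ii) of Proposition \ref{perturb}, take the $n$ given there. Then $(x,\tilde N(x))\in W_n$, and the chain rule gives
$$0=\sum_{j\le n}H_j(x,\tilde N(x))\,\xi\circ T_j+\lambda+c\,D\tilde N(x)$$
for some $\lambda\in\mathcal L\cap V_n$ and $c\in\R$. In case (i) the last term belongs to $\mathcal L$. In case (ii) all the other terms belong to $V_n$, so $c=0$. In both cases
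$$\sum_{j\le n}H_j(x,\tilde N(x))\,\xi\circ T_j\in\mathcal L.$$
The coefficients $H_j(x,\tilde N(x))$ add up to $1$, so the independence of the $T_j^i$ forces $\xi=0$. Thus $D\varphi(x)$ is surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
We first construct functions on $X$ whose derivatives are independent at every point. Let $(\psi_i)$ be a sequence which lists, each infinitely often, the functions $\nu_k$, the elements of a countable dense subset of $X^*\setminus\{0\}$, and the zero function. By Theorem \ref{separable}, we can choose inductively $C^1$ mappings $\Phi_n:X\to\R^n$ without critical points such that
$$|\Phi_n-(\Phi_{n-1},\psi_n)|_1\le2^{-n-1}\min\{1,s_1,\dots,s_{n-1}\},\qquad\text{where }s_k(x)=\sur(D\Phi_k(x)).$$
For $n=1$ this means $|\Phi_1-\psi_1|_1\le1/4$. As $n\to\infty$, the $i$-th coordinate of $\Phi_n$ converges uniformly, together with its derivative, to a function $\phi_i$ with $|\phi_i-\psi_i|_1\le2^{-i}$. Moreover $\|D(\phi_1,\dots,\phi_n)-D\Phi_n\|<s_n$. Hence for every $x\in X$ the functionals $D\phi_i(x)$, $i\in\N$, are linearly independent.

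The family $\mathcal F=\{\phi_i:\psi_i\ne0\}$ is rich. Split the remaining $\phi_i$ into disjoint $d$-tuples $T_j:X\to\R^d$; each $T_j$ is bounded and has bounded derivative. Proposition \ref{rich} gives a mapping $g$ with coordinates in $\mathcal A_{\mathcal F}(\Omega)$ and $|g-f|_1\le\varepsilon/2$, and a partition of unity $(h_j)$. Choose $c_j>0$ with $c_j|h_jT_j|_1\le2^{-j-1}\varepsilon$, and put
$$\varphi(x,z)=g(x,z)+\sum_jc_jh_j(x,z)T_j(x).$$
Then $|\varphi-f|_1\le\varepsilon$. If $\xi\circ D_x\varphi(x,z)=0$, then
$$\sum_jc_jh_j(x,z)\,\xi\circ DT_j(x)\in\espan\{D\phi(x):\phi\in\mathcal F\},$$
and independence gives $\xi=0$. So already $D_x\varphi(x,z)$ is surjective.
\end{proof}

To apply Theorem \ref{product} we need property (L). The following argument is of a type familiar from the construction of smooth partitions of unity \cite[Chapter VIII]{DGZ}.

\begin{lem}\label{L}
Every WCG Asplund space $E$, and every closed subspace of it, has property (L).
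\end{lem}

\begin{proof}
Property (L) passes to closed subspaces by restriction, so we consider $E$. It has an equivalent LUR norm whose dual norm is LUR \cite[Chapter VII]{DGZ}. For this norm $q=\|\cdot\|^2$ is $C^1$ and satisfies \eqref{lur}. Also, by infimal convolution with multiples of $q$, every convex Lipschitz function on $E$ is a uniform limit of convex Lipschitz $C^1$ functions (see \cite{AM}).

Let $O$ be open. By \eqref{lur}, it is the union of the sets
$$A_k=\big\{a:\|a\|\le k,\ \{q-q^a\le3/k\}\subset O\big\}.$$
For $A_k\ne\emptyset$, the function $p_k=\sup_{a\in A_k}q^a$ is convex and Lipschitz, and equals $q$ on $A_k$. Take a Lipschitz $C^1$ function $\tilde p_k$ with $|\tilde p_k-p_k|\le1/k$, and put $b_k=\theta(k(q-\tilde p_k))$. Then $b_k=1$ on $A_k$. If $b_k(x)>0$, then $q(x)-p_k(x)<3/k$, so $x\in O$. The support of $b_k$ is bounded, so $b_k$ is Lipschitz. Now take $b=\sum_kc_kb_k$ with small $c_k>0$.
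\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the theorem of Amir and Lindenstrauss \cite{AL}, every separable subspace of a WCG space is contained in a separable complemented subspace. So we can write $E=X\oplus Z$ with $X$ separable and infinite-dimensional. As $E$ is Asplund, $X^*$ is separable, and $Z$ has property (L) by Lemma \ref{L}. Apply Theorem \ref{product} to $f|_U$ with the gauge
$$\min\{\varepsilon(x),\dist(x,E\setminus U)^2\},$$
where $\dist(x,\emptyset)=\infty$. (For separable $E$, Theorem \ref{separable} suffices.) Extend the resulting mapping $\varphi$ by $f$ outside $U$. Then $u=\varphi-f$ satisfies $|u|_1\le\dist(\cdot,E\setminus U)^2$ on $U$. Hence $u$ is $C^1$ on $E$ and $Du=0$ on $E\setminus U$. At the points of $E\setminus U$, the operator $D\varphi=Df$ is surjective because $C_f\subset U$. This proves (1)--(4).

Now let $E$ be WCG and not Asplund. It has a separable subspace with non-separable dual, and hence a complemented one. So we can write $E=\R^{d-1}\oplus X\oplus Z$ with $X$ separable and $X^*$ non-separable. Let $(\ell_n)$ be a sequence of norm one functionals separating the points of $X$, and put
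$$f(t,x,z)=\Big(t,\ \sum_n2^{-n}\ell_n(x)^2\Big),\qquad U=\{(t,x,z):\|x\|<1\}.$$
Then $C_f=\{x=0\}\subset U$. If $\varphi$ is $C^1$ and satisfies (2), then every coordinate of $(\varphi-f)(t,\cdot,z)$ is a $C^1$ function on $X$ with bounded support. A separable space with non-separable dual has no $C^1$ bump function \cite[Theorem II.5.3]{DGZ}. Therefore $\varphi=f$, and (3) fails.
\end{proof}

Part (a) of the next corollary extends the $C^1$ theorem of \cite{AJ} from $d=1$ to every $d$. It includes spaces, such as the James space, which are neither reflexive nor have an unconditional basis. Part (b) extends \cite[Corollary 4.1]{GB}, which concerns spaces like $c_0$.

\begin{corollary}
Let $E$ be an infinite-dimensional WCG Asplund space.
\begin{enumerate}
\item[(a)] For every continuous $f:E\to\R^d$ and every gauge $\varepsilon$ there is a $C^1$ mapping $\varphi$ without critical points such that $\|f-\varphi\|\le\varepsilon$.
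\item[(b)] For every open set $U\subset E$ there is a Lipschitz $C^1$ function $\lambda:E\to[0,\infty)$ with $\{\lambda>0\}=U$ and no critical points in $U$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), approximate $f$ first by a $C^1$ mapping, using that $E$ has $C^1$ partitions of unity \cite[Chapter VIII]{DGZ}. Then apply Theorem \ref{main} with $U=E$. For (b), write $U=\{b>0\}$ as in Lemma \ref{L}. Apply Theorem \ref{product} to $b|_U$ with the gauge $\min\{1,b/2,\dist(\cdot,E\setminus U)^2\}$, and extend by zero as in the last proof.
\end{proof}

\begin{rem}
If $E$ is separable and has an equivalent $C^k$ norm, $k\in\N\cup\{\infty\}$, then $\varphi$ can be taken of class $C^k$ on $U$. Indeed, for that norm the family $C^k(E)$ is rich, as the functions $\|x-a\|\vee_\eta2\eta$ show. When $Z=\{0\}$, the function produced in Proposition \ref{rich} is locally a $C^\infty$ function of members of $\mathcal F$. So we may approximate $\varphi|_U$ once more by a $C^k$ mapping, with a gauge smaller than $\sur(D\varphi)$, and no critical point appears. In the same way, the fine approximation result \cite[Corollary 1.4]{Wang} allows one to make $\varphi$ real-analytic on $U$ when $E$ is a Hilbert space.
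\end{rem}

\begin{rem}\label{sharp}
We finish with the limits of Theorem \ref{main}.
\begin{enumerate}
\item Second derivatives cannot be approximated. Let $f(x)=\|x\|^2$ on $\ell_2$. Every $C^2$ function $\varphi$ with $\|D^2\varphi-D^2f\|\le1$ is strongly convex, so it has a minimum.
\item The target cannot be infinite-dimensional, even if only (2) and (3) are required. Let $B$ be the backward shift on $\ell_2$ and let $f(x)=\theta(x_1)x+(1-\theta(x_1))Bx$. Then $U=\{0<x_1<3\}$ contains $C_f$. If $\varphi$ satisfied (2) and (3), then $t\mapsto D\varphi(te_1)$, $-1\le t\le4$, would be a path of surjections from the identity to $B$. This is impossible, since the dimension of the kernel is locally constant on the set of surjective operators.
\item Outside the WCG class, Theorem \ref{product} gives a sufficient condition but not a characterization. We do not know whether property (L) alone suffices for a space with no infinite-dimensional separable complemented subspace.
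\end{enumerate}
\end{rem}

\end{document}
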